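\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\io}{\int_\Omega}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title[Solvability with superlinear convection]{Necessary and sufficient conditions for the solvability of elliptic problems with superlinear convection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{superlinear convection, noncoercive operators, Osgood condition}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for
\[
-\dv(M(x)\nabla u)+\mu u=-\dv(h(u)E(x))+f(x),\qquad \mu\ge0,
\]
where $h$ is superlinear, $E\in L^r$ with $r>N$, and $f\in L^m$. We ask for which $h$ the problem is solvable for all data, with the summability that holds when $E=0$. For $m>N/2$ we give a necessary and sufficient condition, valid for every domain and every measurable elliptic matrix. For $2N/(N+2)\le m\le N/2$ we do the same when $|h|$ is essentially monotone. This answers two questions of Boccardo, Buccheri and Cirmi.
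\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper is concerned with the solvability, for data of arbitrary size, of
\begin{equation}\label{problem}
\begin{cases}
-\dv(M(x)\nabla u)+\mu u=-\dv(h(u)E(x))+f(x)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\mathbb R^N$ is bounded and open, $N>2$, and $\mu\ge0$. The measurable matrix $M$ satisfies, for some $\alpha,\beta>0$,
\begin{equation}\label{alfa}
M(x)\xi\cdot\xi\ge\alpha|\xi|^2,\qquad |M(x)|\le\beta\qquad\text{for a.e. }x\in\Omega\text{ and all }\xi\in\mathbb R^N,
\end{equation}
and the nonlinearity satisfies
\begin{equation}\label{ipoh}
h\in W^{1,\infty}_{loc}(\mathbb R),\qquad h(0)=0,\qquad \lim_{|s|\to\infty}\frac{|h(s)|}{|s|}=\infty .
\end{equation}
We always take $f\in L^{2_*}(\Omega)$, where $2_*=\frac{2N}{N+2}$. A \emph{weak solution} is a function $u\in W^{1,2}_0(\Omega)$ such that $h(u)E\in[L^2(\Omega)]^N$ and
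\[
\io M\nabla u\cdot\nabla\varphi+\mu\io u\varphi=\io h(u)E\cdot\nabla\varphi+\io f\varphi\qquad\forall\,\varphi\in W^{1,2}_0(\Omega).
\]
For $N<r\le\infty$ and $s\ge0$ we set
\[
\frac1q=\frac1N-\frac1r,\qquad \psi_\pm(s)=\int_s^\infty\frac{dt}{1+|h(\pm t)|}\in(0,\infty].
\]

Boccardo, Buccheri and Cirmi \cite[Theorem 1.1]{BBC} proved that, for $\mu=0$, the Osgood condition
\begin{equation}\label{O}\tag{O}
\psi_+\equiv\psi_-\equiv\infty
\end{equation}
gives a bounded solution whenever $E\in[L^r(\Omega)]^N$ with $r>N$ and $f\in L^m(\Omega)$ with $m>N/2$. They also solved \eqref{problem} for all $f\in L^{2_*}(\Omega)$ and $E\in[L^r(\Omega)]^N$ in two model cases. The first is $\mu=0$ and $h(s)=s\log(e+|s|)$. The second is $\mu>0$ and $h(s)=s|s|^{1/q}$, with $r<\infty$. They asked whether the first result holds for every $h$ satisfying \eqref{O}, and whether the second holds at the threshold $h(s)=s|s|^{1/N}$.

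We show that for $\mu>0$ the right substitute for \eqref{O} is the much weaker condition
\begin{equation}\label{Kr}\tag{K$_r$}
\int_1^\infty\psi_+(s)^N\,\frac{ds}{s^{N/r}}=\int_1^\infty\psi_-(s)^N\,\frac{ds}{s^{N/r}}=\infty .
\end{equation}
To treat both cases together, we say that
\begin{equation}\label{H}\tag{H}
\text{\eqref{O} holds if }\mu=0,\qquad\text{\eqref{Kr} holds if }\mu>0 .
\end{equation}
Our first result characterizes the existence of bounded solutions. We denote by $L^{p,1}$ the Lorentz spaces, and recall that $L^{s}(\Omega)\subset L^{p,1}(\Omega)$ for $s>p$.

\begin{teo}\label{bounded}
Assume \eqref{alfa}, \eqref{ipoh}, and take $\mu\ge0$, $N<r\le\infty$.
\begin{enumerate}
\item[(i)] If \eqref{H} holds, then for all $E\in[L^r(\Omega)]^N$ and $f\in L^{N/2,1}(\Omega)$ problem \eqref{problem} has a unique weak solution, and this solution is bounded. If \eqref{O} holds, it is enough that $E\in[L^{N,1}(\Omega)]^N$.
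\item[(ii)] If \eqref{H} fails, there exist $E\in[L^r(\Omega)]^N$ and a constant function $f$ for which \eqref{problem} has no weak solution, bounded or not.
\end{enumerate}
\end{teo}

We stress that (ii) holds for every given $\Omega$ and $M$. The space $L^{N/2,1}$ is the classical borderline for boundedness when $E=0$, and $L^{N,1}$ is sharp too (Remark \ref{lorentz}).

Let now $2_*\le m\le N/2$. When $E=0$, the solution belongs to
\[
X_m=L^{m^{**}}(\Omega),\ \ m^{**}=\frac{mN}{N-2m},\ \ \text{if }m<\frac N2,\qquad X_{N/2}=\bigcap_{p<\infty}L^p(\Omega),
\]
see \cite{St}. In this range a second obstruction appears, which is ruled out by the following growth condition as $|s|\to\infty$:
\begin{equation}\label{G}\tag{G}
\begin{cases}
|h(s)|=O(|s|^{1+\theta}),\quad \theta=m^{**}\big(\frac1N-\frac1r\big),&\text{if }m<N/2,\\[2pt]
\log|h(s)|=O\big(|s|^{\frac N{N-2}}\big)&\text{if }m=N/2 .
\end{cases}
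\end{equation}
We say that $|h|$ is \emph{essentially monotone} if there are $s_0,L\ge1$ such that
\begin{equation}\label{mon}
|h(s)|\le L|h(t)|\qquad\text{whenever }s_0\le s\le t\ \text{ or }\ t\le s\le -s_0 .
\end{equation}

\begin{teo}\label{unbounded}
Assume \eqref{alfa}, \eqref{ipoh}, \eqref{mon}, and take $\mu\ge0$, $N<r\le\infty$, $2_*\le m\le N/2$. The following are equivalent.
\begin{enumerate}
\item[(a)] For all $E\in[L^r(\Omega)]^N$ and $f\in L^m(\Omega)$, problem \eqref{problem} has a weak solution in $X_m$.
\item[(b)] Conditions \eqref{H} and \eqref{G} hold.
\end{enumerate}
The solution is unique among all weak solutions.
\end{teo}

The exponent $\theta$ is the one for which \cite[Theorem 1.3]{BBC} gives existence for small data. Thus, under \eqref{G} and \eqref{mon}, condition \eqref{H} is exactly what is needed to remove the smallness assumption. Below the critical growth, monotonicity can be dropped in the Osgood case.

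\begin{teo}\label{subcritical}
Assume \eqref{alfa}, \eqref{ipoh}, \eqref{O}, and take $\mu\ge0$, $N<r\le\infty$, $2_*\le m<N/2$. If $|h(s)|=O(|s|^{1+\vartheta})$ for some $\vartheta\in(0,\theta)$, then statement {\rm(a)} of Theorem \ref{unbounded} holds.
\end{teo}

This is false in general for $\vartheta=\theta$ (Remark \ref{nonmon}), so \eqref{mon} cannot be removed from Theorem \ref{unbounded}. For $m\le N/2$ we do not have a characterization that covers every $h$ violating \eqref{mon}.

Let us return to the two questions. Since $W^{1,2}_0(\Omega)\subset X_{2_*}$, for $m=2_*$ statement (a) just says that a weak solution always exists.

The first question has a negative answer, even for $E$ bounded and $h$ odd and convex on $[0,\infty)$. Let $h(s)=s$ on $[0,s_1]$, with $s_1=1$. Inductively, let $h$ be affine on $[s_k,s_{k+1}]$, with slope larger than the previous one and than $\exp(\exp s_k)$, and choose $s_{k+1}\ge s_k+1$ so large that $\int_{s_k}^{s_{k+1}}\frac{ds}{1+h}\ge1$. Then \eqref{O} holds, while \eqref{G} fails for all $m$ and $r$. On the other hand, an essentially monotone $h$ satisfying \eqref{O} is admissible precisely when $|h(s)|=O(|s|^{1+2^*/q})$, where $2^*=\frac{2N}{N-2}$.

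The second question has a positive answer, with a logarithm to spare. Let $\mu>0$ and
\[
h(s)=s|s|^{\vartheta}\log^\gamma(e+|s|),\qquad \vartheta>0,\ \gamma\in\mathbb R .
\]
By Theorem \ref{unbounded}, problem \eqref{problem} is solvable for all $E\in[L^r(\Omega)]^N$ and $f\in L^{2_*}(\Omega)$ if and only if
\[
\vartheta<\frac1N-\frac1r,\qquad\text{or}\qquad \vartheta=\frac1N-\frac1r\ \text{ and }\ \gamma\le\frac1N .
\]

The existence proofs rest on one estimate (Lemma \ref{key}), which divides the range of a solution into two sets of levels. The Lebesgue measure of the first set is controlled by $f$. The measure of the second, with respect to $dt/(1+|h(t)|)$, is controlled by $E$. Uniqueness and nonexistence follow from a comparison principle that needs no growth condition on $h$ or $h'$ (Theorem \ref{comparison}).

\subsection{Bibliographic background}
For $h(s)=s$, the lack of coercivity has been handled by symmetrization \cite{BFM,DP,Bu} and by logarithmic estimates \cite{Bo}. The role of $L^{N,1}$ in the linear theory is studied in \cite{Sa}.

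The closest work to ours is \cite{BBC}; see also \cite{MR}. Besides the results quoted above, \cite{BBC} contains radial examples for the Laplacian. They show that \eqref{O} cannot be dropped for bounded solutions when $\mu=0$, and that powers above $1+1/N$ are not allowed when $\mu>0$. Da Silva \cite{dS} extended the existence results of \cite{BBC} to Leray--Lions operators, again under a strict bound on the power when $\mu>0$. Achhoud \cite{Ac} treated the parabolic problem with $h(s)=s\log(e+|s|)$. Buccheri, Farroni and Zecca \cite{BFZ} studied the parabolic problem with $h(s)=s|s|^\vartheta$ and proved global existence for $\vartheta=1/N-1/r$, including $\vartheta=1/N$. This is the evolutionary counterpart of the case $\gamma=0$ above. We have not found \eqref{Kr}, or a characterization of the admissible $h$, in the literature. The failure of \eqref{Kr} allows singular profiles of finite mass, and so is analogous to the finiteness of the critical mass in Fokker--Planck models for bosons \cite{CHR}.

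Several of our tools are borrowed. The test functions of Lemma \ref{key} are localized versions of those of \cite{Bo,BBC}, and the choice of levels is a discrete form of the methods of Maz'ya \cite{Ma} and Talenti \cite{Ta}. The $L^1$ estimate \eqref{L1} is taken from \cite{BBC}. The comparison principle combines the classical test function $T_\eps((v-u)^+)$, see \cite{BGM,Bo,BBC}, with an inequality of Kato type and the cut-off functions used for renormalized solutions.

\section{Proof of the results}

We write $T_k(s)=\max\{-k,\min\{s,k\}\}$ and $\|\cdot\|_p$ for the $L^p$ norm, and we let $f^*$ be the decreasing rearrangement of $|f|$. Set $h_n=T_n\circ h$, $f_n=T_n(f)$ and $E_n=E\min\{1,n/|E|\}$. As in \cite{BBC}, Schauder's theorem and the $L^\infty$ estimate of \cite{St} provide $u_n\in W^{1,2}_0(\Omega)\cap L^\infty(\Omega)$ such that
\begin{equation}\label{approx}
\io M\nabla u_n\cdot\nabla\varphi+\mu\io u_n\varphi=\io h_n(u_n)E_n\cdot\nabla\varphi+\io f_n\varphi\qquad\forall\,\varphi\in W^{1,2}_0(\Omega).
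\end{equation}
Constants never depend on $n$. Take $\varphi=T_\eps(u_n)/\eps$, and use $|h(s)|\le C|s|$ for $|s|\le1$ together with Young's inequality. This gives $\mu\io u_nT_\eps(u_n)/\eps\le\|f\|_1+C\eps\|E\|_2^2$, whence
\begin{equation}\label{L1}
\mu\|u_n\|_1\le\|f\|_1 .
\end{equation}
The problem and all our conditions on $h$ are invariant under the change $(u,h(s),f)\mapsto(-u,-h(-s),-f)$. Hence it is enough to estimate $u_n^+$, and to construct counterexamples when a condition fails at $+\infty$.

\begin{lemma}\label{limit}
If $h(u_n)E$ is bounded in $[L^2(\Omega)]^N$, then a subsequence of $u_n$ converges a.e. to a weak solution of \eqref{problem}.
\end{lemma}
\begin{proof}
The choice $\varphi=u_n$ bounds $u_n$ in $W^{1,2}_0(\Omega)$. Along a subsequence, $u_n\to u$ weakly in this space and a.e. Then $h_n(u_n)E_n$ is bounded in $L^2$ and converges a.e. to $h(u)E$. So it converges weakly in $L^2$, and we can pass to the limit in \eqref{approx}.
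\end{proof}

From now on we write $A(v)=M\nabla v-h(v)E$.

\begin{teo}\label{comparison}
Assume \eqref{alfa}, $h\in W^{1,\infty}_{loc}(\mathbb R)$ and $\mu\ge0$. Let $U\subset\Omega$ be open and $E\in[L^2(U)]^N$. Let $v,u\in W^{1,2}(U)$ satisfy $A(v),A(u)\in[L^2(U)]^N$ and
\begin{equation}\label{subsuper}
\int_U(A(v)-A(u))\cdot\nabla\varphi+\mu\int_U(v-u)\varphi\le0\qquad\forall\,\varphi\in W^{1,2}_0(U)\cap L^\infty(U),\ \varphi\ge0 .
\end{equation}
Set $z=(v-u)^+$ and $Z=(A(v)-A(u))\mathbf 1_{\{z>0\}}$.
\begin{enumerate}
\item[(i)] If $0\le\phi\in W^{1,2}(U)\cap L^\infty(U)$ and $\phi\,T_\eps(z)\in W^{1,2}_0(U)$ for all $\eps>0$, then
\begin{equation}\label{kato}
\int_U Z\cdot\nabla\phi+\mu\int_U z\phi\le0 .
\end{equation}
\item[(ii)] If $z\in W^{1,2}_0(U)$, then $v\le u$ a.e. in $U$.
\end{enumerate}
In particular, if $E\in[L^2(\Omega)]^N$, problem \eqref{problem} has at most one weak solution. If moreover $h(0)=0$ and $f\ge0$, this solution is nonnegative.
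\end{teo}
\begin{proof}
Let $z_\eps=T_\eps(z)/\eps$ and $\zeta_k=P(u/k)P(v/k)$, where $P(s)=\min\{1,(2-|s|)^+\}$. Then $\zeta_k\to1$ a.e. and $\|\nabla\zeta_k\|_2\to0$ as $k\to\infty$. Let $\Lambda_k$ be the Lipschitz constant of $h$ on $[-2k,2k]$. On the set $\{0<z<\eps,\ \zeta_k>0\}$ we have
\begin{equation}\label{Zeps}
Z=\eps(M\nabla z_\eps-Q),\qquad |Q|\le\Lambda_k|E| .
\end{equation}

(i) Take $\varphi=\phi\zeta_kz_\eps$ in \eqref{subsuper}. By \eqref{Zeps} and Young's inequality,
\[
\int_U z_\eps Z\cdot\nabla(\phi\zeta_k)+\mu\int_U z\phi\zeta_kz_\eps\le-\int_U\phi\zeta_kZ\cdot\nabla z_\eps\le\frac{\eps\Lambda_k^2}{4\alpha}\|\phi\|_\infty\|E\|_2^2 .
\]
Let $\eps\to0$ and then $k\to\infty$.

(ii) We may now take $\phi=1-\zeta_k^2(1-z_\eps)$ in \eqref{kato}, which gives
\[
\int_U\zeta_k^2Z\cdot\nabla z_\eps\le2\int_U\zeta_k(1-z_\eps)Z\cdot\nabla\zeta_k .
\]
Both integrands vanish a.e. outside $\{0<z<\eps,\ \zeta_k>0\}$. Insert \eqref{Zeps}, divide by $\eps$ and use Young's inequality to obtain
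\[
\|\zeta_k\nabla z_\eps\|_2^2\le C\int_{\{0<z<\eps\}}\big(\Lambda_k^2|E|^2+|\nabla\zeta_k|^2\big)\longrightarrow0\qquad\text{as }\eps\to0 .
\]
Sobolev's inequality for $\zeta_kz_\eps\in W^{1,2}_0(U)$ then yields, in the limit, $\|\zeta_k\mathbf 1_{\{z>0\}}\|_{2^*}\le C\|\nabla\zeta_k\|_2$, with $C=C(N)$. Letting $k\to\infty$, we find $|\{z>0\}|=0$.
\end{proof}

We come to the main estimate. Let
\[
g(t)=1+|h(t)|,\qquad \sigma_j=2^{-j}|\Omega|,\qquad t_j=\inf\{t\ge0:\ |\{u_n>t\}|\le\sigma_j\}\qquad(j\ge0).
\]
By \eqref{ipoh}, $g(t)\ge c(1+t)$ for $t\ge0$. The levels $t_j$, which depend on $n$, increase from $t_0=0$ to $t_\infty=\|u_n^+\|_\infty$. We have $|\{u_n>t_j\}|\le\sigma_j$, and $|\{u_n\ge t_j\}|\ge\sigma_j$ if $t_j>0$. Consequently
\begin{equation}\label{disc}
\sum_{j\ge0}\sigma_jt_{j+1}\le4\|u_n\|_1,\qquad \io F(u_n^+)\le F(0)|\Omega|+\sum_{j\ge0}\sigma_jF(t_{j+1})
\end{equation}
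for every nondecreasing $F\ge0$. Set $I_j=(t_j,t_{j+1})$ and $D_j=\{u_n\in I_j\}$. The sets $D_j$ are disjoint, and $|D_j|\le\sigma_j$.

\begin{lemma}\label{key}
There are $C_0=C_0(N,\alpha)$ and measurable sets $\Sigma_j\subset I_j$ such that
\[
\int_{I_j\setminus\Sigma_j}\frac{dt}{g(t)}\le a_j:=C_0\,\sigma_j^{\frac1N-\frac12}\|E\|_{L^2(D_j)},\qquad
|\Sigma_j|\le b_j:=C_0\,\sigma_j^{\frac2N-1}\int_0^{\sigma_j}f^* .
\]
\end{lemma}
\begin{proof}
We may assume that $I_j$ is not empty. For $\lambda>0$ put
\[
\omega=\frac{\mathbf 1_{I_j}}{\lambda+g},\qquad Y=\int_{I_j}\omega,\qquad W=\int_0^{u_n^+}\omega,\qquad\varphi=\int_0^{u_n^+}\omega^2 .
\]
Then $0\le\varphi\le Y/\lambda$, and $\varphi=0$ outside $\{u_n>t_j\}$. Since $|h_n|\omega\le1$, equation \eqref{approx} gives
\[
\alpha\|\nabla W\|_2^2\le\|E\|_{L^2(D_j)}\|\nabla W\|_2+\frac Y\lambda\int_0^{\sigma_j}f^* .
\]
Moreover $W=Y$ on a set of measure at least $\sigma_j/2$, so $Y^2\sigma_j^{1-2/N}\le C\|\nabla W\|_2^2$ by Sobolev's inequality. For $C_0$ large we deduce $Y^2\le(a_j/2)^2+Yb_j/(2\lambda)$, and therefore
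\begin{equation}\label{lambda}
\int_{I_j}\frac{dt}{\lambda+g(t)}\le\frac{a_j}2+\frac{b_j}{2\lambda}\qquad\forall\,\lambda>0 .
\end{equation}
If $|I_j|\le b_j$, take $\Sigma_j=I_j$. Otherwise choose $\Sigma_j\subset I_j$ of measure $b_j$, and $\lambda\ge1$, so that $g\le\lambda$ on $\Sigma_j$ and $g\ge\lambda$ on $I_j\setminus\Sigma_j$. For this $\lambda$ the left hand side of \eqref{lambda} is at least $\frac{b_j}{2\lambda}+\frac12\int_{I_j\setminus\Sigma_j}\frac{dt}g$, and the claim follows.
\end{proof}

Let $\Sigma=\bigcup_j\Sigma_j$ and $d_j=b_0+\dots+b_j$. The numbers $b_j$ do not depend on $n$, and Hardy's inequality shows that
\begin{equation}\label{bj}
\begin{aligned}
f\in L^{N/2,1}(\Omega)\ &\Longrightarrow\ (b_j)\in\ell^1,\\
f\in L^m(\Omega),\ m>1\ &\Longrightarrow\ \big(2^{-j(\frac1m-\frac2N)}b_j\big)\in\ell^m .
\end{aligned}
\end{equation}
If $E\in[L^r(\Omega)]^N$, H\"older's inequality gives
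\begin{equation}\label{aj}
a_j\le C\sigma_j^{1/q}e_j\le C2^{-j/q},\qquad\text{where }e_j=\|E\|_{L^r(D_j)},\quad\|(e_j)\|_{\ell^r}\le\|E\|_r .
\end{equation}

\subsection{The bounded case}
Assume \eqref{H}. For a measurable set $G\subset(0,\infty)$ define
\[
\K(G)=\int_G\frac{dt}g\quad\text{if \eqref{O} holds},\qquad
\K(G)=\bigg(\int_0^\infty\Big(\int_{G\cap(s,\infty)}\frac{dt}g\Big)^N\frac{ds}{s^{N/r}}\bigg)^{1/N}\quad\text{otherwise}.
\]
In the second case $\mu>0$ and \eqref{Kr} holds. The set function $\K$ is monotone and subadditive. Since $g(t)\ge c(1+t)$ and $r>N$, it satisfies $\K(G)\le C|G|$. By monotone convergence it follows that
\begin{equation}\label{div}
\lim_{b\to\infty}\K((a,b))=\infty\qquad\text{for every }a\ge0 .
\end{equation}

\begin{lemma}\label{drift}
Assume \eqref{H} and $E\in[L^r(\Omega)]^N$, or \eqref{O} and $E\in[L^{N,1}(\Omega)]^N$. Then
\[
\K\big((0,t_\infty)\setminus\Sigma\big)\le C,\qquad\text{and hence}\qquad \K((0,t_j))\le C(1+d_j)\quad\forall\,j .
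\]
\end{lemma}
\begin{proof}
Suppose that \eqref{O} holds. We have
\[
\|E\|_{L^2(D_j)}\le\Big(\int_0^{\sigma_j}(E^*)^2\Big)^{1/2}\le\sum_{i\ge j}\sigma_i^{1/2}E^*(\sigma_{i+1}).
\]
As $N>2$, it follows that
\[
\sum_ja_j\le C\sum_i\sigma_i^{1/2}E^*(\sigma_{i+1})\sum_{j\le i}\sigma_j^{\frac1N-\frac12}\le C\sum_i\sigma_i^{1/N}E^*(\sigma_{i+1})\le C\|E\|_{L^{N,1}},
\]
and Lemma \ref{key} gives the first bound.

In the other case, let $\tilde e_j=\sum_{i\ge j}2^{-(i-j)/q}e_i$, so that $\|(\tilde e_j)\|_{\ell^r}\le C\|E\|_r$. For $s\in I_j$, Lemma \ref{key} and \eqref{aj} give
\[
\int_{(s,t_\infty)\setminus\Sigma}\frac{dt}g\le\sum_{i\ge j}a_i\le C\sigma_j^{1/q}\tilde e_j .
\]
Since $\frac Nr+\frac Nq=1$, we have $\int_{I_j}s^{-N/r}ds\le Ct_{j+1}^{N/q}$. H\"older's inequality, \eqref{disc} and \eqref{L1} now yield
\[
\K\big((0,t_\infty)\setminus\Sigma\big)^N\le C\sum_j\tilde e_j^N(\sigma_jt_{j+1})^{N/q}\le C\|E\|_r^N\Big(\frac{\|f\|_1}\mu\Big)^{N/q}.
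\]
The second bound follows from $\K(\Sigma\cap(0,t_j))\le Cd_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}{\rm(i)}]
By \eqref{bj} the sequence $d_j$ is bounded, so $\K((0,t_\infty))\le C$. By \eqref{div}, $t_\infty=\|u_n^+\|_\infty\le C$. The same holds for the negative parts. Lemma \ref{limit} provides a bounded solution, which is unique by Theorem \ref{comparison}.
\end{proof}

\begin{remark}\label{lorentz}
Let $\Omega=B_1$, $M=I$, $\mu=0$, $f=1$, and $h>0$ on $(0,\infty)$. Take $E=-e(|x|)x/|x|\in[L^2(\Omega)]^N$, with $e\ge0$ nonincreasing. By Theorem \ref{comparison} a weak solution is radial and nonnegative, so it satisfies $-u'(\varrho)=h(u)e(\varrho)+\varrho/N$. It can be bounded only if $\int_0^1e<\infty$, that is, only if $|E|\in L^{N,1}(\Omega)$.
\end{remark}

\subsection{The unbounded case}
We compare the levels $t_j$ with a critical sequence $\tau_j$. Condition \eqref{H} forces $t_j$ to fall below a small multiple of $\tau_j$, and the growth condition then keeps it there.

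\begin{proof}[Proof of {\rm(b)}$\Rightarrow${\rm(a)} in Theorem \ref{unbounded}, and of Theorem \ref{subcritical}]
In the setting of Theorem \ref{unbounded} with $m<N/2$, put $\vartheta=\theta$. For a suitable $C_1$ we have $g\le\bar g$ on $[0,\infty)$, where $\bar g$ and $\tau_j$ are defined by
\[
\begin{aligned}
\bar g(t)&=C_1(1+t^{1+\vartheta}),&\tau_j&=2^{j/(q\vartheta)}&&\text{if }m<N/2,\\
\bar g(t)&=C_1\exp\big(C_1t^{\frac N{N-2}}\big),\quad&\tau_j&=j^{1-2/N}&&\text{if }m=N/2 .
\end{aligned}
\]
Note that $1/(q\vartheta)\ge1/m^{**}$, with strict inequality in Theorem \ref{subcritical}. By \eqref{bj} we have $d_j=o(\tau_j)$ in all cases; for $m=N/2$, apply H\"older's inequality to a tail of $(b_j)\in\ell^{N/2}$. Lemma \ref{key} implies
\begin{equation}\label{length}
|I_i\cap(0,t)|\le b_i+a_i\,\bar g(t)\qquad\forall\,t>0 .
\end{equation}

Let $\eta>0$ be small. By \eqref{aj}, the quantity $a_i\bar g(2\eta\tau_{i+1})$ is at most $C2^{-i/q}+C\eta^{1+\vartheta}\tau_i$ if $m<N/2$, and at most $C2^{-i/(2q)}$ if $m=N/2$. Here $C$ does not depend on $\eta$. Hence, for every sufficiently small $\eta$, there is $J\ge1$, independent of $n$, such that
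\begin{equation}\label{J}
d_j\le\frac\eta4\tau_j,\qquad\sum_{i=0}^ja_i\,\bar g(2\eta\tau_{i+1})\le\frac\eta2\tau_{j+1}\qquad\forall\,j\ge J .
\end{equation}
In the rest of the proof, constants may depend on $\eta$ unless we say otherwise.

\textbf{Step 1.} \emph{There is $J_1$, independent of $n$, such that $t_{j_0}\le\eta\tau_{j_0}$ for some $j_0\in[J,J_1]$.}

By Lemma \ref{drift} and \eqref{div}, $t_J\le\bar s$ for some $\bar s$ independent of $n$. Suppose that $t_j>\eta\tau_j$ for all $j$ with $J\le j\le J'$, and put $b=t_{J'}$. It is enough to prove that $b\le C$, because $\eta\tau_{J'}<b$ then bounds $J'$.

Consider first Theorem \ref{subcritical}. Since $b_j\le C2^{j/m^{**}}$ and $g(t)\ge ct$,
\[
\int_{t_J}^b\frac{dt}g\le\sum_ja_j+C\sum_{j=J}^{J'-1}\frac{b_j}{t_j}\le C+\frac C\eta\sum_{j\ge J}\frac{b_j}{\tau_j}\le C .
\]
Thus $b\le C$ by \eqref{O}.

Consider now Theorem \ref{unbounded}. We may assume that $\bar s\ge s_0$ and $b>2\bar s$. Every $t\in(\bar s,b]$ lies in $(t_j,t_{j+1}]$ for some $J\le j<J'$, so \eqref{J} gives
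\[
|\Sigma\cap(0,t)|\le d_j\le\eta\tau_j/4\le t/4 .
\]
Hence $|(t/2,t)\setminus\Sigma|\ge t/4$. For $2\bar s\le t\le b$, assumption \eqref{mon} then yields
\[
\int_t^{2t}\frac{d\tau}{g(\tau)}\le\frac{Lt}{g(t)}\le4L^2\int_{(t/2,t)\setminus\Sigma}\frac{d\tau}{g(\tau)} .
\]
Summing over the values $t=2s,4s,8s,\dots$ that do not exceed $b$, we get
\[
\int_{2s}^b\frac{d\tau}g\le4L^2\int_{(s,b)\setminus\Sigma}\frac{d\tau}g\qquad\text{for }\bar s\le s\le b/2 .
\]
For either definition of $\K$ (in the second, change $s$ into $2s$ in the outer integral), this implies
\[
\K((2\bar s,b))\le C\,\K((\bar s,b)\setminus\Sigma).
\]
The right hand side is bounded by Lemma \ref{drift}, so $b\le C$ by \eqref{div}.

\textbf{Step 2.} \emph{We have $t_j\le2\eta\tau_j$ for all $j\ge j_0$, and in particular for all $j\ge J_1$.}

Suppose that this holds for the indices $j_0,\dots,j$, while $t_{j+1}>\bar t:=2\eta\tau_{j+1}$. For $j_0\le i\le j$ the set $I_i\cap(0,\bar t)$ is contained in $(0,2\eta\tau_{i+1})$. By \eqref{length} and \eqref{J},
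\[
\bar t=t_{j_0}+\sum_{i=j_0}^j|I_i\cap(0,\bar t)|\le\eta\tau_{j_0}+d_j+\sum_{i=j_0}^ja_i\bar g(2\eta\tau_{i+1})\le\frac74\eta\tau_{j+1},
\]
a contradiction.

\textbf{Step 3.} Let $m<N/2$. For $j\ge J_1$, estimates \eqref{length}, \eqref{aj} and Step 2 give
\[
t_{j+1}-t_j\le b_j+a_j\bar g(t_{j+1})\le b_j+C+C\eta^\vartheta t_{j+1},
\]
with $C$ independent of $\eta$. Put $y_j=2^{-j/m^{**}}t_j$. Fixing $\eta$ small enough, we find $\kappa<1$ such that
\[
y_{j+1}\le\kappa y_j+C2^{-j/m^{**}}(b_j+1)\qquad\forall\,j\ge J_1 .
\]
Also $t_j\le2\eta\tau_{J_1}$ for $j\le J_1$. By \eqref{bj}, the sequence $(y_j)$ is bounded in $\ell^m\subset\ell^{m^{**}}$, uniformly in $n$. By \eqref{disc}, $u_n^+$ is bounded in $L^{m^{**}}(\Omega)$, and by symmetry so is $u_n$. Since
\[
\frac{1+\theta}{m^{**}}+\frac1r=\frac1m-\frac1N\le\frac12,
\]
the sequence $h(u_n)E$ is bounded in $L^2$.

Let $m=N/2$. Given $\Lambda>0$, choose $\eta$ so small that $\Lambda(2\eta)^{N/(N-2)}<\log2$. Step 2 and \eqref{disc} give
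\[
\io\exp\big(\Lambda(u_n^+)^{\frac N{N-2}}\big)\le C_\Lambda,
\]
and the same holds for the negative parts. Hence $u_n$ and $h(u_n)$ are bounded in every $L^p(\Omega)$ with $p<\infty$. Again $h(u_n)E$ is bounded in $L^2$.

In both cases, Lemma \ref{limit} and Fatou's lemma provide a weak solution in $X_m$. It is unique by Theorem \ref{comparison}.
\end{proof}

\subsection{Nonexistence}
The only property of the linear operator that we need is the following standard lower bound.

\begin{lemma}\label{lower}
Let $B_\rho(y)\subset\Omega$, $\mu\rho^2\le1$ and $\lambda>0$. Suppose that $0\le v\in W^{1,2}(B_\rho(y))$ satisfies $-\dv(M\nabla v)+\mu v\ge\lambda$ weakly. Then $v\ge c_0\lambda\rho^2$ a.e. in $B_{\rho/4}(y)$, with $c_0=c_0(N,\alpha,\beta)>0$.
\end{lemma}
\begin{proof}
By scaling, we may take $y=0$, $\rho=\lambda=1$ and $\mu\le1$. Let $\zeta\in C_c^\infty(B_1)$ be equal to $1$ on $B_{1/2}$. The test function $\zeta^2/(v+\eps)$ gives
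\[
\int\frac{\zeta^2}{v+\eps}\le\frac{\beta^2}\alpha\int|\nabla\zeta|^2+\int\zeta^2 .
\]
By the Cauchy--Schwarz inequality, $\int_{B_{1/2}}v\ge c>0$. The weak Harnack inequality for nonnegative supersolutions \cite[Theorem 8.18]{GT} states that $\int_{B_{1/2}}v\le C(N,\alpha,\beta)\operatorname{ess\,inf}_{B_{1/4}}v$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}{\rm(ii)}]
Suppose that \eqref{H} fails at $+\infty$. Replacing $(h,E)$ by $(-h,-E)$ if necessary, we may assume that $h(s)\ge s$ for $s\ge s_1$, for some $s_1\ge1$. The function $\psi(s)=\int_s^\infty dt/h(t)$ is comparable to $\psi_+$ on $[s_1,\infty)$. It is a decreasing $C^1$ diffeomorphism of this interval onto $(0,\psi(s_1)]$. After a translation, $B_{4R}=B_{4R}(0)\subset\Omega$ for some $R>0$ with $\mu R^2\le1$.

We will choose $E$ vanishing outside $B_R$, and $f\equiv\lambda>0$. If $u$ is a weak solution, then $u\ge0$. Lemma \ref{lower}, applied in the balls $B_R(y)$ with $2R\le|y|\le3R$, gives
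\begin{equation}\label{ignite}
u\ge c_0\lambda R^2\qquad\text{a.e. in }B_{3R}\setminus B_{2R}.
\end{equation}

\textbf{Case $\mu=0$.} Let $\delta=\psi(s_1)/2$, and set
\[
\Phi(x)=\delta\min\{1,(2|x|/R-1)^+\},\qquad E=-M\nabla\Phi\in[L^\infty(\Omega)]^N .
\]
For $0<\eps<\delta$, the Lipschitz function $w_\eps=\psi^{-1}(\Phi+\eps)$ satisfies $\nabla w_\eps=-h(w_\eps)\nabla\Phi$, that is, $A(w_\eps)=0$. Moreover $w_\eps\le\psi^{-1}(\delta)$ outside $B_R$. Choose $\lambda$ with $c_0\lambda R^2\ge\psi^{-1}(\delta)$. By \eqref{ignite} and Theorem \ref{comparison}(ii) in $U=B_{3R}$, we get $u\ge w_\eps=\psi^{-1}(\eps)$ in $B_{R/2}$. This is absurd, because $\psi^{-1}(\eps)\to\infty$ as $\eps\to0$.

\textbf{Case $\mu>0$.} We first build a singular profile of finite mass. Fix $k_0$ with $2^{k_0}\ge s_1$. The failure of \eqref{Kr} implies that the sequence $x_k=2^{k/q}\psi(2^k)$, $k\ge k_0$, belongs to $\ell^N$. Set
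\[
\nu=\frac1{N(N-1)},\qquad\tilde x_k=\sum_{i\ge k_0}2^{-\nu|k-i|}x_i,\qquad\rho_k=2^{-k/N}\tilde x_k .
\]
Then $x_k\le\tilde x_k$, $(\tilde x_k)\in\ell^N$ and $2^{-\nu}\le\tilde x_{k+1}/\tilde x_k\le2^\nu$. Therefore
\begin{equation}\label{rho}
\sum_k2^k\rho_k^N<\infty,\qquad 2^{-\frac1{N-1}}\le\frac{\rho_{k+1}}{\rho_k}\le2^{\nu-\frac1N}<1 .
\end{equation}
Fix $k_1\ge k_0$ with $\rho_{k_1}\le R$. Let $\Phi$ be the continuous radial function that equals $\psi(2^k)$ for $|x|=\rho_k$, $k\ge k_1$, is affine in $|x|$ between these spheres, and is constant for $|x|\ge\rho_{k_1}$. Put $w=\psi^{-1}(\Phi)$. On the annulus $\rho_{k+1}\le|x|\le\rho_k$, by \eqref{rho},
\[
2^k\le w\le2^{k+1},\qquad |x|^{1-N}\le C2^k,\qquad|\nabla\Phi|\le C\frac{\psi(2^k)}{\rho_k}\le C2^{k/r}.
\]
Consequently
\begin{equation}\label{w}
w\in L^1(\Omega),\qquad w\ge c|x|^{1-N},\qquad|\nabla\Phi|\in L^r(\Omega).
\end{equation}
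Let $\zeta\in C_c^\infty(B_R)$ be equal to $1$ near the origin. Writing $w=w(|x|)$, define
\[
Y(x)=\mu\frac x{|x|^N}\int_0^{|x|}w(t)t^{N-1}dt,\qquad E=-M\nabla\Phi-\frac{\zeta Y}{h(w)} .
\]
By \eqref{w} we have $|Y|\le C|x|^{1-N}\le Cw\le Ch(w)$, so $E\in[L^r(\Omega)]^N$. Away from the origin, $\dv Y=\mu w$ and $A(w)=\zeta Y$. Hence
\[
-\dv A(w)+\mu w=\mu(1-\zeta)w-\nabla\zeta\cdot Y\qquad\text{in }\Omega\setminus\{0\},
\]
and the right hand side is bounded. Choose $\lambda$ larger than its supremum, and such that $c_0\lambda R^2\ge2^{k_1}$. By \eqref{ignite}, $(w-u)^+=0$ in $B_{3R}\setminus B_{2R}$.

For small $\delta>0$ let $\phi_\delta=\min\{1,(|x|/\delta-1)^+\}$. Theorem \ref{comparison}(i), in $U=B_{3R}\setminus\overline B_{\delta/2}$, gives
\[
\mu\int_{B_{3R}}(w-u)^+\phi_\delta\le\frac1\delta\int_{B_{2\delta}\setminus B_\delta}\big(|A(w)|+|A(u)|\big)\le C\int_{B_{2\delta}}w+C\delta^{\frac N2-1}\|A(u)\|_2 .
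\]
Letting $\delta\to0$, we obtain $u\ge w\ge c|x|^{1-N}$ in $B_{3R}$. This contradicts $u\in L^2(\Omega)$.
\end{proof}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(b)} in Theorem \ref{unbounded}]
Condition \eqref{H} is necessary by Theorem \ref{bounded}(ii). Suppose that \eqref{G} fails at $+\infty$. Put $p=m^{**}$ if $m<N/2$, and $p=N$ if $m=N/2$.

\textbf{Step 1.} \emph{Let $B\subset\Omega$ be a ball of radius $R$, with $\mu R^2\le1$, and let $\eps>0$. There exist bounded data $E$ and $f\ge0$ on $B$, and a weak solution $w\ge0$ of \eqref{problem} in $B$, such that
\[
\|E\|_r\le\eps,\qquad\|f\|_m\le C\eps,\qquad\|w\|_p\ge c,
\]
where $c,C>0$ do not depend on $B$ or $\eps$.}

Center $B$ at the origin and let $s\ge s_0$ be large. We first choose a bounded $f_0\ge0$ with $\|f_0\|_m\le C\eps$, and a radius $\rho$, so that the solution $v\in W^{1,2}_0(B)$ of $-\dv(M\nabla v)+\mu v=f_0$ satisfies $v\ge s$ in $B_\rho$.

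If $m<N/2$, take $f_0=\eps\rho^{-N/m}\mathbf 1_{B_{4\rho}}$. Lemma \ref{lower} gives $v\ge c_0\eps\rho^{-N/p}$ in $B_\rho$, so we define $\rho$ by $c_0\eps\rho^{-N/p}=s$. For $s$ large we have $4\rho\le R$. Since $p/q=\theta$,
\[
\rho^{-N/p-N/q}=C_\eps s^{1+\theta}.
\]
If $m=N/2$, let $\ell$ be the least integer with $c_0\eps\ell^{1-2/N}\ge s$, and take
\[
f_0=\eps\ell^{-2/N}\sum_{i=0}^{\ell-1}(2^{-i}R)^{-2}\mathbf 1_{B_{2^{-i}R}},\qquad\rho=2^{-\ell-1}R .
\]
Then $\|f_0\|_{N/2}\le C\eps$. By linearity and Lemma \ref{lower}, each of the $\ell$ terms contributes at least $c_0\eps\ell^{-2/N}$ to $v$ in $B_\rho$. Thus $v\ge s$ there, and
\[
\rho^{-N/p-N/q}\le C_R\exp\big(C_\eps s^{\frac N{N-2}}\big).
\]

In both cases, set
\[
\chi=\rho^{-N/p}(1-|x|/\rho)^+,\qquad w=v+\chi,\qquad f=f_0+\mu\chi,\qquad E=\frac{M\nabla\chi}{h(w)}\ \text{ in }B_\rho,
\]
with $E=0$ elsewhere. Then $A(w)=M\nabla v$, so $w$ solves \eqref{problem} in $B$. Also $\|w\|_p\ge\|\chi\|_p=c$. Using \eqref{mon} we find
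\[
\|E\|_r\le C\,\frac{\rho^{-N/p-N/q}}{|h(s)|},\qquad\|\chi\|_m\le C\rho^{\frac Nm-\frac Np}.
\]
Now $p>m$, $\rho\to0$ as $s\to\infty$, and \eqref{G} fails. Hence both quantities are at most $\eps$ for a suitable large $s$.

\textbf{Step 2.} Choose disjoint balls $B^k\subset\Omega$, $k\ge1$, and apply Step 1 in $B^k$ with $\eps=2^{-k}$. Call the resulting functions $E^k$, $f^k$, $w^k$, and extend them by zero. Then $E=\sum_kE^k\in[L^r(\Omega)]^N$ and $0\le f=\sum_kf^k\in L^m(\Omega)$. Any weak solution $u$ with these data is nonnegative, so $(w^k-u)^+\in W^{1,2}_0(B^k)$. By Theorem \ref{comparison}, $u\ge w^k$ in $B^k$ for every $k$. Therefore $u\notin L^p(\Omega)$, and (a) fails.
\end{proof}

\begin{remark}\label{nonmon}
We show that \eqref{O} and \eqref{G} do not imply (a) without \eqref{mon}. Let $\Omega=B_1$, $M=I$, $\mu=0$, $r=\infty$ and $2_*\le m<N/2$. Put $d=N/m^{**}=1/\theta$ and $\varrho=|x|$. Define radial functions $v$ and $\chi$, vanishing at $\varrho=1$, by
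\[
-v'=\frac{\varrho^{-d-1}}{\log(e/\varrho)},\qquad-\chi'=\varrho^{-d-1}\sum_{k\ge1}\mathbf 1_{[4^{-k},\,2\cdot4^{-k}]}(\varrho).
\]
Then $v\in W^{1,2}_0(\Omega)$ and $f=-\Delta v\in L^m(\Omega)$. The function $w=v+\chi$ is strictly decreasing and comparable to $\varrho^{-d}$ near the origin, so $w\notin L^{m^{**}}(\Omega)$.

Let $V_k$ be the interval of the values taken by $w$ for $2\cdot4^{-k}\le\varrho\le4^{1-k}$. For large $k$ its points are comparable to $4^{kd}$, and its length is comparable to $4^{kd}/k$. Choose $h$ odd and locally Lipschitz, with $h(s)=s^{1+\theta}$ for $s\ge0$, except on the intervals $V_k$ with $k$ large. On these intervals we require $s\log\log s\le h(s)\le s^{1+\theta}$, with equality on the left in the middle half of $V_k$. Then \eqref{ipoh} and \eqref{G} hold. So does \eqref{O}, because $\sum_k1/(k\log k)=\infty$.

Where $\chi'\ne0$ we have $h(w)=w^{1+\theta}\ge c\varrho^{-d-1}$. Thus $E=\nabla\chi/h(w)=\tilde e(\varrho)x/|x|$ is bounded. A weak solution $u$ would be radial, by uniqueness. The function $\varrho^{N-1}(u'-h(u)\tilde e-v')$ would then be constant, hence zero, since $|x|^{1-N}\notin L^2(\Omega)$. So $u$ and $w$ would both solve the Cauchy problem $y'=h(y)\tilde e+v'$, $y(1)=0$, which forces $u=w\notin X_m$.
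\end{remark}

\end{document}
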